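\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Urysohn Structures for Arbitrary Signatures]{Urysohn Structures for Arbitrary Continuous Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we determine the continuous signatures $\cL$ that admit a Urysohn $\cL$-(pre-)structure, and those that admit a separable one. The signature may be infinite, it may contain function and constant symbols, and its moduli of continuity need not be monotone. This removes all the hypotheses from a theorem of Gao and Ren. We also determine when the finitely generated $\cL$-structures form a Fra\"iss\'e class in the sense of Ben Yaacov. As a consequence, there is an isometrically universal $K$-Lipschitz self-map of a separable metric space exactly when $K\neq 1$.
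\end{abstract}

\maketitle

\section{Introduction}

In continuous first-order logic \cite{BU} every symbol of a signature $\cL$ comes with one modulus of continuity for each of its arguments. When $\cL$ is empty, the $\cL$-structures are the complete metric spaces, and Urysohn \cite{Urysohn} found a separable one that is universal and ultrahomogeneous. The problem studied here is to find all signatures for which such a structure exists.

Gao and Ren \cite[Theorem 1.1]{GR} solved this problem under three hypotheses: $\cL$ is finite, $\cL$ is relational, and the moduli are nondecreasing. They isolated two conditions on the moduli, properness and semiproperness. The first characterizes the existence of a (separable) Urysohn structure. The second characterizes the existence of a Urysohn pre-structure, whose metric need not be complete. Earlier, Doucha \cite{Doucha} had built universal ultrahomogeneous expansions of the Urysohn space by finitely many closed relations, or by a Lipschitz map into a fixed Polish space. For countably many relations he obtained these properties up to a reindexing of the symbols. A general Fra\"iss\'e theory, with approximately ultrahomogeneous limits, is due to Ben Yaacov \cite{BY}. Bryant, Nies and Tupper \cite{BNT} gave a sufficient condition for a relational limit to be exactly ultrahomogeneous.

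We solve the problem with no hypothesis on $\cL$. The setting is that of \cite{GR}, so metrics may be unbounded and relations take values in $[0,1]$. As usual in the presence of function symbols, finitely generated structures take the place of finite ones.

Besides an extension of (semi)properness to arbitrary signatures, we need a few growth conditions, all defined in Section 2. Roughly, $\cL$ is {\em steep} if at each fixed distance only finitely many of its moduli impose any constraint. It is {\em contractive} if it consists of one function symbol which must shrink all distances. It is {\em expansive} if there is a distance which every function symbol may increase and at which almost all symbols are unconstrained. Our main theorem is as follows.

\begin{theorem}\label{thm:main} Let $\cL$ be any continuous signature.
\begin{enumerate}
\item[(i)] A separable Urysohn $\cL$-structure exists iff $\cL$ consists of a single constant symbol, or $\cL$ is relational, proper and steep.
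\item[(ii)] A separable Urysohn $\cL$-pre-structure exists iff $\cL$ consists of a single constant symbol, or $\cL$ is relational, semiproper and steep.
\item[(iii)] A Urysohn $\cL$-structure exists iff $\cL$ is proper and is either contractive or expansive.
\item[(iv)] A Urysohn $\cL$-pre-structure exists iff $\cL$ is as in {\rm (iii)}, or $\cL$ is relational, semiproper and expansive.
\end{enumerate}
\end{theorem}

Finite relational signatures are steep and expansive, so the theorem of Gao and Ren is a special case, up to a small correction of their definition which we explain in Remark~\ref{rem:GR}. Even in that case, the separability in (ii) and the fact that monotonicity is forced go beyond \cite{GR}.

By (i), a function symbol of positive arity rules out a separable Urysohn structure. This changes if homogeneity is required only up to arbitrarily small errors, and we classify that situation too. Below, {\em weak steepness} refers to the sum of the moduli of a symbol, and {\em well-foundedness} (Definition~\ref{def:wf}) is a condition on the iterates of a single modulus.

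\begin{theorem}\label{thm:approx} For any continuous signature $\cL$ the following are equivalent:
\begin{enumerate}
\item[(i)] The finitely generated $\cL$-structures form a Fra\"iss\'e class in the sense of \cite{BY}.
\item[(ii)] A separable approximately Urysohn $\cL$-structure exists.
\item[(iii)] Either $\cL$ consists of a single constant symbol, or $\cL$ is proper and weakly steep, all its function symbols are unary, and
\begin{enumerate}
\item[(a)] $\cL$ is contractive, or $\uu_F(r)>r$ for all function symbols $F$ and all $r>0$;
\item[(b)] at most one function symbol has a modulus that omits the value $\infty$, and this modulus, if present, is well-founded.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, take binary relation symbols $R_1,R_2,\dots$, Lipschitz in each argument. If the two Lipschitz constants of $R_k$ are $(k,k)$, there is a separable Urysohn structure. If they are $(1,k)$, there is a Fra\"iss\'e limit, but it is not ultrahomogeneous. If they are $(1,1)$, there is no Fra\"iss\'e limit, although a nonseparable Urysohn structure exists. For one unary function symbol we get the following.

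\begin{corollary}\label{cor:Lip} Let $K>0$. The class of separable metric spaces equipped with a $K$-Lipschitz self-map has a universal element under equivariant isometric embeddings iff $K\neq1$. In that case the universal element can be chosen approximately ultrahomogeneous, with the Urysohn space as its underlying space. It cannot be chosen ultrahomogeneous.
\end{corollary}

Section 2 contains the definitions. In Section 3 we study amalgamation and joint embedding, and prove parts (iii) and (iv) of Theorem~\ref{thm:main}. Section 4 gives the proof of Theorem~\ref{thm:approx}. In Section 5 we deduce parts (i) and (ii) of Theorem~\ref{thm:main}, as well as Corollary~\ref{cor:Lip}.

\section{Preliminaries}

A {\em modulus} is a function $\uu:(0,\infty)\to(0,\infty]$ with limit $0$ at $0$. We put $\uu(0)=0$. A map $f$ between metric spaces {\em respects} $\uu$ if $d(f(x),f(y))\le\uu(d(x,y))$ for all $x,y$.

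A {\em continuous signature} $\cL$ is a set of relation symbols of positive arity and function symbols of arity $\geq 0$, with a modulus $\uu_{S,i}$ for each argument $i$ of each symbol $S$. An {\em $\cL$-pre-structure} is a nonempty metric space $M$ in which each $n$-ary relation symbol is interpreted by a map $M^n\to[0,1]$ and each $n$-ary function symbol by a map $M^n\to M$, so that $S$ respects $\uu_{S,i}$ in its $i$-th argument. It is an {\em $\cL$-structure} if it is complete. Embeddings are isometric and preserve all symbols. A pre-structure is {\em finitely generated} if it is obtained from a finite set by applying the function symbols. A structure is {\em finitely generated} if it has a dense finitely generated sub-pre-structure.

Let $\kappa_S=1$ for a relation symbol and $\kappa_S=\infty$ for a function symbol. Truncating $\uu_{S,i}$ at $\kappa_S$ does not change the pre-structures, so {\em we always assume $\uu_{S,i}\le\kappa_S$}. We also write $d$ for the metric of $[0,1]$. Thus every symbol satisfies
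\begin{equation}\label{eq:uc}
d(S(\ov x),S(\ov y))\le\sum_i\uu_{S,i}(d(x_i,y_i)).
\end{equation}
The map $\hat S(x)=S(x,\dots,x)$ respects the {\em total modulus}
$$\uu_S=\min\Big\{\kappa_S,\sum_i\uu_{S,i}\Big\}.$$
For a constant symbol $c$ we have $\uu_c=0$.

\begin{definition}\label{def:U}
A pre-structure $U$ is a {\em Urysohn pre-structure} if
\begin{enumerate}
\item[(U1)] every finitely generated pre-structure embeds into $U$;
\item[(U2)] for all finitely generated pre-structures $A\subseteq B$, every embedding $\varphi:A\to U$ extends to an embedding $\psi:B\to U$.
\end{enumerate}
We call $U$ {\em universal} if it satisfies (U1). {\em Urysohn structures} are defined by replacing pre-structures with structures throughout. A structure is {\em approximately Urysohn} if it satisfies the latter definition with the conclusion of (U2) weakened as follows: for each finite $A_0\subseteq A$ and $\epsilon>0$, some embedding $\psi:B\to U$ is within $\epsilon$ of $\varphi$ on $A_0$.
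\end{definition}

For relational $\cL$, (U1) and (U2) amount to the Urysohn property of \cite{GR}. By the usual back-and-forth argument, a separable structure is Urysohn iff it embeds all finitely generated structures and is {\em ultrahomogeneous}, that is, every isomorphism between finitely generated substructures extends to an automorphism.

\begin{definition}\label{def:proper}
A symbol $S$ is {\em linear} if each $\uu_{S,i}$ has the form $\min\{\kappa_S,K_{S,i}r\}$ with $0<K_{S,i}<\infty$. The signature $\cL$ is {\em semiproper} if
\begin{enumerate}
\item[(P1)] $\uu_{S,i}(a+b)\ge\min\{\kappa_S,\uu_{S,i}(a)+\uu_{S,i}(b)\}$ for all $S$, $i$ and $a,b>0$;
\item[(P2)] all symbols of arity at least $2$ are linear;
\item[(P3)] if some function symbol has arity at least $2$, then all symbols are linear.
\end{enumerate}
It is {\em proper} if moreover each $\uu_{S,i}$ is right-continuous as a map into $[0,\infty]$.
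\end{definition}

A modulus satisfying (P1) is nondecreasing, and $\uu(Nr)\ge\min\{\kappa_S,N\uu(r)\}$ for $N\in\NN$. So the moduli of a relation symbol are eventually $1$, while those of a function symbol are superadditive and tend to $\infty$. Condition (P1) passes to total moduli, and superadditivity passes to compositions. We also note that
\begin{equation}\label{eq:gap}
\text{if $\uu$ is superadditive and $\uu(s)>s$ for some $s$, then }\lim_{r\to\infty}(\uu(r)-r)=\infty,
\end{equation}
since $\uu(r)\ge\lfloor r/s\rfloor\uu(s)$ for $r\geq s$.

If $\cL$ is proper, then by right-continuity the completion of a pre-structure is a structure. In that case a Urysohn structure is also a Urysohn pre-structure, and an approximately Urysohn structure is universal.

\begin{remark}\label{rem:GR}
In the arXiv version of \cite{GR}, the counterpart of (P2) asks for $\uu_{R,i}(r)=K_{R,i}r$ only where $\uu_{R,i}(r)<1$. This allows a jump to $1$, and such a jump has to be excluded. Indeed, let $R$ be binary, with both moduli equal to $r$ for $r<1/2$ and to $1$ otherwise. Let $M=\{m,m'\}$ with $d(m,m')=1/2$ and $R=0$. Extend $M$ by a point $x$ at distance $1$, with $R(m',x)=1$ and $R=0$ elsewhere. Separately, extend $M$ by a midpoint $y$, with $R=0$. An amalgam would have $R(y,x)\le1/4$ and $R(y,x)\ge3/4$. Apart from the treatment of jumps to $1$, Definition~\ref{def:proper} agrees with \cite{GR} for the signatures considered there.
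\end{remark}

\begin{definition} The signature $\cL$ is
\begin{enumerate}
\item[(i)] {\em contractive} if it consists of a single function symbol $F$, possibly a constant, and $\uu_F(r)<r$ for all $r>0$;
\item[(ii)] {\em expansive} if there is $D>0$ such that $\uu_F(D)>D$ for all function symbols $F$, and $\uu_S(D)=\kappa_S$ for all but finitely many symbols $S$;
\item[(iii)] {\em weakly steep} if for each $r>0$ we have $\uu_S(r)=\kappa_S$ for all but finitely many $S$;
\item[(iv)] {\em steep} if for each $r>0$ we have $\uu_{S,i}(r)=\kappa_S$ for all but finitely many pairs $(S,i)$.
\end{enumerate}
\end{definition}

In all examples below, relation symbols that are not mentioned are interpreted as $0$. Function symbols that are not mentioned are interpreted as constant maps, whose value is a point common to the pre-structures under discussion.

A {\em star} with center $e$ is a metric space in which $d(z,z')=d(z,e)+d(e,z')$ for $z\ne z'$. It is specified by the {\em radii} $d(z,e)$, and a point of radius $0$ is understood to be $e$. If $\uu$ is superadditive, then a self-map $h$ of a star respects $\uu$ as soon as $d(h(z),e)\le\uu(d(z,e))$ for all $z$.

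We write $\uu^n$ for the $n$-th iterate of $\uu$, with $\uu(\infty)=\infty$.

\begin{lemma}\label{lem:iter} Let $\uu$ be a finite-valued, superadditive, right-continuous modulus, and let $C,\epsilon>0$.
\begin{enumerate}
\item If $\uu(r)<r$ for all $r>0$, then $\uu^l(C)\to0$, and there is $k$ such that $\sum_{l\ge n+k}\uu^l(C)\le\uu^n(\epsilon)$ for all $n\geq 0$.
\item If $\uu(r)>r$ for all $r>0$, then $\uu^l(\epsilon)\to\infty$, and there is $k$ such that $\sum_{l<n}\uu^l(C)\le\uu^{n+k}(\epsilon)$ for all $n\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $\uu^l(C)$ decreases. By right-continuity its limit is fixed by $\uu$, and hence is $0$. Since $\lfloor1/r\rfloor\uu(r)\le\uu(1)<1$, there are $\lambda<1$ and $r_0>0$ with $\uu(r)\le\lambda r$ for $r\le r_0$. Take an integer $N\ge1/(1-\lambda)$, and $k$ with $\uu^k(C)\le\min\{r_0,\epsilon/N\}$. The sum is at most $N\uu^n(\uu^k(C))\le\uu^n(\epsilon)$.

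(2) The function $\uu(r)-r$ is positive and superadditive, hence nondecreasing. So $\uu^l(\epsilon)\to\infty$. Since $\uu(r)\ge\lfloor r\rfloor\uu(1)$, after increasing $C$ we have $\uu(r)\ge\lambda r$ for all $r\ge C$, with some $\lambda>1$. Take an integer $N\ge1/(\lambda-1)$, and $k$ with $\uu^k(\epsilon)\ge NC$. The sum is at most $N\uu^n(C)\le\uu^{n+k}(\epsilon)$.
\end{proof}

\section{Amalgamation and Joint Embedding}

In this section we construct amalgams for (semi)proper signatures, and then show that our conditions are necessary. Separability plays no role yet.

\subsection{Amalgams along links}

\begin{lemma}\label{lem:ext} Let $X$ be a metric space in which each $n$-ary symbol of $\cL$ is interpreted on a nonempty subset of $X^n$ and satisfies \eqref{eq:uc} there. Assume that all symbols are linear, or that $\cL$ is semiproper and all unary symbols are interpreted on the whole of $X$. Then some $\cL$-pre-structure contains $X$ isometrically and extends these interpretations.
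\end{lemma}

\begin{proof}
By McShane's theorem \cite{McShane}, a real-valued $1$-Lipschitz function on a subset of a metric space has a $1$-Lipschitz extension to the whole space. The same follows for maps into $[0,1]$, by truncation, and for maps into $\ell_\infty(X)$, coordinate by coordinate. A linear symbol $S$ is $1$-Lipschitz for the metric $\sum_iK_{S,i}d(x_i,y_i)$. So if all symbols are linear, we embed $X$ into $\ell_\infty(X)$ and extend all symbols to that space. Otherwise, by (P2) and (P3), only linear relation symbols need to be extended, and this can be done on $X$.
\end{proof}

The next notion allows points to be glued with a prescribed error, in the spirit of the approximate isometries of \cite{BY}.

\begin{definition} A {\em link system} between pre-structures $P$ and $Q$ is a nonempty set $\Gamma\subseteq P\times Q\times[0,\infty)$ such that for all $(p_i,q_i,w_i)\in\Gamma$:
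\begin{enumerate}
\item[(L1)] $|d(p_1,p_2)-d(q_1,q_2)|\le w_1+w_2$;
\item[(L2)] $|R(\ov p)-R(\ov q)|\le\sum_i\uu_{R,i}(w_i)$ for each relation symbol $R$;
\item[(L3)] $\big(F(\ov p),F(\ov q),\sum_i\uu_{F,i}(w_i)\big)\in\Gamma$ for each function symbol $F$ for which the sum is finite.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:glue} Let $\Gamma$ be a link system between $P$ and $Q$. If $\cL$ is proper, there are embeddings $\iota,\tau$ of $P,Q$ into a structure $N$ such that $d(\iota p,\tau q)\le w$ for all $(p,q,w)\in\Gamma$. If $\cL$ is semiproper and $\Gamma$ is finite, the same holds with a pre-structure $N$.
\end{lemma}

\begin{proof}
For $x\in P$ and $y\in Q$ put
$$d(x,y)=\inf\{d(x,p)+w+d(q,y):(p,q,w)\in\Gamma\}.$$
By (L1) this extends the two metrics to a pseudometric on the disjoint union of $P$ and $Q$. Let $S$ be $n$-ary, $\ov x\in P^n$ and $\ov y\in Q^n$. For any $n$ links $(p_i,q_i,w_i)$, conditions (L2), (L3) and (P1) give
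\begin{align*}
d(S(\ov x),S(\ov y))&\le\min\Big\{\kappa_S,\sum_i\big[\uu_{S,i}(d(x_i,p_i))+\uu_{S,i}(w_i)+\uu_{S,i}(d(q_i,y_i))\big]\Big\}\\
&\le\sum_i\uu_{S,i}\big(d(x_i,p_i)+w_i+d(q_i,y_i)\big).
\end{align*}
Take the infimum over the links, using right-continuity or the finiteness of $\Gamma$. It follows that \eqref{eq:uc} holds on $P^n\cup Q^n$. In particular the interpretations descend to the quotient metric space. Now apply Lemma~\ref{lem:ext}, and complete if $\cL$ is proper.
\end{proof}

With $\Gamma=\{(m,m,0):m\in M\}$ we obtain an amalgam of $P$ and $Q$ over a common sub-pre-structure $M$. For finite relational signatures this is essentially the amalgam of \cite{GR}.

\begin{lemma}\label{lem:JEP} If $\cL$ is proper, and contractive or expansive, then any two pre-structures embed into a common structure. If $\cL$ is relational, semiproper and expansive, then they embed into a common pre-structure.
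\end{lemma}

\begin{proof}
Let $P,Q$ be given. If $\cL=\{F\}$ is contractive, we may assume they are complete. Then $\hat F$ has a fixed point in each, because its orbits are Cauchy by Lemma~\ref{lem:iter}(1), or trivially if $F$ is a constant. (This is a case of the Boyd--Wong theorem \cite{BW}.) We amalgamate over these fixed points.

If $\cL$ is expansive, fix $a\in P$ and $b\in Q$. By (P1) and \eqref{eq:gap} there is $D$ such that $\uu_R(D)=1$ for all relation symbols $R$, and
$$\uu_F(D)\ge d(\hat F(a),a)+D+d(b,\hat F(b))$$
for all function symbols $F$. Let $\Gamma=\{(p,q,w):w\ge d(p,a)+D+d(b,q)\}$. Conditions (L1) and (L2) are clear, and (L3) holds because
$$d(F(\ov p),a)+D+d(b,F(\ov q))\le\sum_i\big[\uu_{F,i}(d(p_i,a))+\uu_{F,i}(D)+\uu_{F,i}(d(b,q_i))\big]\le\sum_i\uu_{F,i}(w_i).$$
For relational $\cL$ the finite system $\{(a,b,D)\}$ suffices. Now use Lemma~\ref{lem:glue}.
\end{proof}

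\subsection{Necessity of the conditions}

\begin{theorem}\label{thm:nec} Let $\cL$ be any continuous signature.
\begin{enumerate}
\item If there is a Urysohn pre-structure $U$, then $\cL$ is semiproper. It is proper if it contains a function symbol of positive arity.
\item If there is an approximately Urysohn structure $U$, then $\cL$ is proper.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the two cases together. Steps 4--6 adapt counterexamples from \cite[Section 3]{GR}.

Given finite structures $M\subseteq P,Q$, there are embeddings $\iota_k:P\to U$ and $\tau_k:Q\to U$ with $d(\iota_km,\tau_km)\to0$ for all $m\in M$. In case (1) we choose them independent of $k$, so that all error terms below vanish.

Fix $S$ and $i$, and write $\uu=\uu_{S,i}$ and $\kappa=\kappa_S$. For $0<t<\kappa$ let $E_t=\{r>0:\uu(r)\ge t\}$. Consider a finite metric space $X$ containing a copy $V$ of a subset of $[0,\kappa)$, and a map $f:X\to V$ respecting $\uu$. We make $X$ a structure by setting $S(\ov x)=f(x_i)$. This value is read as a number or as a point, according to the kind of $S$. We call $X$ a {\em test structure}.

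Suppose $P=M\cup\{x\}$ and $Q=M\cup\{y\}$ are test structures with $V\subseteq M$. Fix $o\in V$ and put $s_k=d(\iota_kx,\tau_ky)$. Let $t_k$ be the distance between the values of $S$ at the two tuples that have $\iota_kx$, respectively $\tau_ky$, in place $i$ and $\iota_ko$ elsewhere. Then, for all $m\in M$,
\begin{equation}\label{eq:test}
\begin{gathered}
t_k\le\uu(s_k),\qquad t_k\to|f(x)-f(y)|,\\
|d(x,m)-d(y,m)|-o(1)\le s_k\le d(x,m)+d(y,m)+o(1).
\end{gathered}
\end{equation}

{\em Step 1: each $E_t$ is unbounded.} The set $T$ of $t\in(0,\kappa)$ with $E_t$ unbounded is downward closed. Take $0<t<\min\{1,\uu(1)\}$ and $M=V=\{0,t\}$, with $f=0$ on $M$. Put $y$ at distance $1$ from both points, with $f(y)=t$. Put $x$ at an arbitrarily large distance from both, with $f(x)=0$. Then \eqref{eq:test} gives $t/2\in T$.

Now let $t\in T$ with $2t<\kappa$. Take $M=V=\{0,t,2t\}$, with $f=t$ on $M$. Put $y$ and $x$ at distances $D$ and $D'$ from all points of $M$, where $D,D'\in E_t\cap[t,\infty)$, and let $f(y)=0$ and $f(x)=2t$. Since $D'-D$ can be arbitrarily large, \eqref{eq:test} gives $(0,2t)\subseteq T$. Hence $T=(0,\kappa)$.

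In Steps 2--4 the points outside $V$ lie on a line. They all have the same large distance $D$ from each point of $V$, where $D\in E_{\max V}$.

{\em Step 2: in case {\rm (2)}, each $E_t$ is closed in $(0,\infty)$.} Let $r_k\in E_t$ be distinct, with $r_k\to r>0$ and $\sum_k|r_k-r_{k+1}|<\infty$. Take $V=\{0,t\}$, put $x$ at $0$ and $y_k$ at $r_k$, and let $f(x)=t$ and $f=0$ elsewhere. Choose inductively embeddings $\psi_k$ of $V\cup\{x,y_k,y_{k+1}\}$ into $U$, with $\psi_{k+1}$ within $2^{-k}$ of $\psi_k$ on $V\cup\{x,y_{k+1}\}$. By completeness, $\psi_ko$, $\psi_kx$ and $\psi_ky_k$ converge. The last two limits are at distance $r$, and the corresponding values of $S$ are at distance $t$. So $r\in E_t$. Thus $\uu$ is upper semicontinuous in case (2).

{\em Step 3: $\uu$ is nondecreasing.} Let $r\in E_t$ and $s>r$, and choose $r'\in E_t$ with $r'>s$. Take $V=\{0,t\}$ and put $y,z,x,z'$ at $0,r,s,r'$. Let $M=V\cup\{z,z'\}$, with $f(y)=t$ and $f=0$ elsewhere. By \eqref{eq:test}, $s_k\to s$. Hence $t\le\uu(s)$, where in case (2) we use Step 2.

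It follows that $\uu(r)\to\kappa$ as $r\to\infty$, and that $\uu$ is right-continuous in case (2).

{\em Step 4: {\rm (P1)} holds.} Let $0<\alpha<\uu(a)$ and $0<\beta<\uu(b)$ with $\alpha+\beta<\kappa$. Take $V=\{0,\alpha,\alpha+\beta\}$ and put $x,z,y$ at $-a,0,b$. Let $f=\alpha$ on $M=V\cup\{z\}$, and let $f(x)=0$ and $f(y)=\alpha+\beta$. Then $s_k\le a+b+o(1)$, so $\alpha+\beta\le\uu(a+b)$.

{\em Step 5: {\rm (P2)} and {\rm (P3)} hold.} A subadditive modulus satisfying (P1) is additive and monotone near $0$, so it equals $Kr$ there. It then equals $\min\{\kappa,N\uu(r/N)\}=\min\{\kappa,Kr\}$ everywhere. So it suffices to prove subadditivity.

Let $H$ be a symbol with arguments $i\ne j$. Let $a,b>0$, and let $0<t<\kappa_H$ with $t\le\uu_{H,i}(a+b)$. Take three clusters at a large mutual distance: points $m,y,m'$ at $0,a,a+b$ on a line; a single point $x$; and a copy $\{p,p'\}$ of $\{0,t\}$. Put $M=\{m,m',p,p'\}$, $P=M\cup\{x\}$ and $Q=M\cup\{y\}$. In both $P$ and $Q$ let $H(\ov z)=p'$ if $z_i=m'$ and $z_j=x$, and let $H(\ov z)=p$ otherwise. These are structures. Let $h_k$ be the value of $H$ at the tuple with $\tau_ky$ in place $i$ and $\iota_kx$ elsewhere. Then
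\begin{equation}\label{eq:mid}
d(h_k,\iota_kp)\le\uu_{H,i}(a+o(1)),\qquad d(h_k,\iota_kp')\le\uu_{H,i}(b+o(1)),
\end{equation}
where $\iota_kp,\iota_kp'$ mean $0,t$ if $H$ is a relation symbol. Hence $t\le\uu_{H,i}(a)+\uu_{H,i}(b)$. This proves (P2).

Now let $H$ be a function symbol, $K=K_{H,i}$ and $t=K(a+b)$. Let $S$ be unary, and let $0<s<\kappa_S$ with $s\le\uu_{S}(t)$. Add to $M$ a further distant cluster $\{q,q'\}$, a copy of $\{0,s\}$. Put $S(p')=q'$, and $S=q$ elsewhere. Comparing $S(h_k)$ with $S(\iota_kp)$ and $S(\iota_kp')$ by means of \eqref{eq:mid}, we get $s\le\uu_S(Ka)+\uu_S(Kb)$. This proves (P3), and finishes case (2).

{\em Step 6: right-continuity in case {\rm (1)}.} Suppose there is a function symbol $G$ of positive arity. By (P2) we need only consider a unary $S$. If $S$ is a function symbol, we choose $G=S$. Let $r>0$, and let $t>0$ be finite with $t\le\inf_{s>r}\uu_S(s)$. Put
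$$\delta_0=\min\{r,t/2\},\qquad\delta_{k+1}=\min\{\delta_k/2,\ \uu_{G,1}(\delta_k/2)\}.$$
Consider the subsets $M=\{t,\delta_0,\delta_1,\dots\}$, $P=M\cup\{-r\}$ and $Q=M\cup\{0\}$ of $\RR$. Let $G$ depend only on its first argument, by $\delta_k\mapsto\delta_{k+1}$, $t\mapsto\delta_1$ and $0\mapsto0$. If $G=S$, send $-r$ to $t$. Otherwise send $-r$ to $\delta_1$, and let $S(-r)=t$ and $S=0$ elsewhere.

These maps respect the moduli. Indeed, $\delta_k$ is at distance at least $\delta_k/2$ from the smaller points of $Q$, the point $t$ is at distance at least $\delta_0$ from all other points, and $-r$ is at distance greater than $r$ from each point of $M$. So $M,P,Q$ are finitely generated pre-structures. Embed $P$ and $Q$ into $U$ compatibly on $M$. As $\delta_k\to0$, the images of $-r$ and $0$ are at distance $r$. Their $S$-values are at distance $t$, so $t\le\uu_S(r)$.
\end{proof}

\begin{lemma}\label{lem:dich} If $\cL$ is semiproper and has a universal pre-structure $U$, then $\cL$ is contractive or expansive.
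\end{lemma}

\begin{proof}
Let $\{e\}$ and $\{e'\}$ be copies in $U$ of the one-point structures in which all relations are $0$ and all relations are $1$, respectively. Every $\hat F$ fixes $e$ and $e'$.

Suppose some function symbol $F$ has $\uu_F(r)<r$ for all $r>0$. Then $e$ is the only fixed point of $\hat F$. So $e=e'$, and there are no relation symbols. If $G$ were another function symbol, consider a structure $\{a,b\}$ in which $F$ is constantly $a$ and $G$ is constantly $b$. An embedding would send $a$ to $e$, although $\hat G(a)\ne a$. Hence $\cL$ is contractive.

Now suppose that each function symbol $F$ has $\uu_F(s)\ge s$ for some $s>0$. In particular there are no constants. Assume that $\uu_F(r)\le r$ for all $r$. Then $\hat F$ is $1$-Lipschitz and fixes $e$, so its orbits in $U$ are bounded. However, there is a pre-structure with an unbounded orbit. If $F$ is unary, take $x\mapsto x+s$ on $s\NN$. Otherwise $\sum_iK_{F,i}=1$, and we take $1+\sum_iK_{F,i}x_i$ on $\RR$. This contradiction and \eqref{eq:gap} show that $\uu_F(r)>r$ for all large $r$.

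If there are relation symbols, then $\uu_R(d(e,e'))=1$ for all of them. It remains to find $D$ with $\uu_F(D)=\infty$ for all but finitely many $F$. If there is none, choose distinct $F_k$ with $\uu_{F_k}(k)<\infty$. Interpret $F_k$ on $\RR$ as the constant $k+\uu_{F_k}(k)+1$. Embed the pre-structure generated by $0$ into $U$, and let $a$ be the image of $0$. For $k\ge d(a,e)$ we get
$$d(a,\hat F_k(a))\le d(a,e)+d(\hat F_k(e),\hat F_k(a))\le k+\uu_{F_k}(k),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm (iii)} and {\rm (iv)}]
Necessity follows from Theorem~\ref{thm:nec} and Lemma~\ref{lem:dich}. For (iv), note that a signature with a constant symbol is not expansive. It must therefore consist of that symbol alone, and then it is proper.

Let $\cL$ be as in (iii). We build an increasing chain $(U_\alpha)_{\alpha<\omega_1}$ of structures, starting from any structure and taking completed unions at limits. Up to isomorphism there is only a set of instances $(A,B,\varphi)$ of (U2) over $U_\alpha$. We solve them one after another by Lemma~\ref{lem:glue}, again completing at limits, and call the result $U_{\alpha+1}$. The union $U$ of the chain is complete, since each sequence in it lies in some $U_\alpha$. Each finitely generated substructure also lies in some $U_\alpha$, so (U2) holds. For (U1), embed the given structure jointly with a finitely generated substructure of $U$ by Lemma~\ref{lem:JEP}, and apply (U2). Thus $U$ is a Urysohn structure, and so also a Urysohn pre-structure.

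If $\cL$ is relational, semiproper and expansive, the same construction works without completions, since all the link systems involved are finite.
\end{proof}

\section{Fra\"iss\'e Classes of Finitely Generated Structures}

In this section we prove Theorem~\ref{thm:approx}. We begin by recalling the result from \cite{BY} that we use.

Let $\cK$ be a class of finitely generated structures, and let $\cK_n$ consist of the $n$-tuples that generate members of $\cK$. For $\ov a,\ov b\in\cK_n$, let $d^{\cK}(\ov a,\ov b)$ be the infimum of $\max_id(a_i,b_i)$ over all joint embeddings into members of $\cK$. The class $\cK$ is a {\em Fra\"iss\'e class} if
\begin{itemize}
\item it is hereditary and has the joint embedding property;
\item it has amalgamation up to arbitrarily small errors on finite sets;
\item each $(\cK_n,d^{\cK})$ is separable and complete;
\item the maps $\ov a\mapsto R(\ov a)$ and $(\ov a,\ov b)\mapsto(\ov a,\ov b,F(\ov a))$ are $d^{\cK}$-continuous, for all relation symbols $R$ (including $d$) and function symbols $F$.
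\end{itemize}
A structure is {\em approximately ultrahomogeneous} if each isomorphism between finitely generated substructures can be approximated on the generators, arbitrarily well, by automorphisms.

\begin{theorem}[Ben Yaacov {\cite[Theorem 3.21]{BY}}]\label{thm:BY}
$\cK$ is a Fra\"iss\'e class iff it is the class of finitely generated structures that embed into some separable approximately ultrahomogeneous structure. This structure is unique, and it embeds every separable structure whose finitely generated substructures lie in $\cK$.
\end{theorem}

\subsection{Well-founded moduli}

\begin{definition}\label{def:wf} Let $\uu$ be a superadditive modulus and $\epsilon>0$.
\begin{enumerate}
\item[(i)] A {\em $\uu$-sequence} is a sequence $(\delta_n)_{n\geq 0}$ in $[0,\infty)$ with $\delta_{n+1}\le\uu(\delta_n)$. A family of $\uu$-sequences is {\em $\epsilon$-separated} if any two distinct members satisfy $|\delta_n-\delta'_n|>2\uu^n(\epsilon)$ for some $n$.
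\item[(ii)] Suppose $\uu$ is finite-valued. An {\em $\epsilon$-descent} consists of integers $0\le n_0<n_1<\cdots$ and reals $r_i\ge0$ such that
$$r_{i+1}+\uu^{n_{i+1}}(\epsilon)\le\uu^{n_{i+1}-n_i}(r_i)\qquad\text{for all }i.$$
We call $\uu$ {\em well-founded} if it has no $\epsilon$-descent for any $\epsilon>0$.
\end{enumerate}
\end{definition}

Since the iterates of $\uu$ are unbounded, we can always arrange $n_0=0$ by adding a first term.

\begin{lemma}\label{lem:bilip} If $\uu$ is as in either part of Lemma~\ref{lem:iter}, and $K_1r\le\uu(r)\le K_2r$ for some positive constants $K_1,K_2$, then $\uu$ is well-founded.
\end{lemma}

\begin{proof}
For a descent with $n_0=0$, induction and superadditivity give $r_i+i\,\uu^{n_i}(\epsilon)\le\uu^{n_i}(r_0)$. So $\uu^n(r_0)/\uu^n(\epsilon)$ is unbounded. But in case (1) there is $k$ with $\uu^k(r_0)\le\epsilon$, and then $K_1^k\uu^n(r_0)\le\uu^{n+k}(r_0)\le\uu^n(\epsilon)$. In case (2) there is $k$ with $r_0\le\uu^k(\epsilon)$, and then $\uu^n(r_0)\le K_2^k\uu^n(\epsilon)$.
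\end{proof}

On the other hand, $\uu(r)=\min\{r^2,r/2\}$ is not well-founded. To get a $\frac14$-descent, take $c_i$ strictly decreasing in $(\frac14,\frac12)$, and put $r_i=\uu^{n_i}(c_i)=c_i^{2^{n_i}}$ with $n_i$ growing fast enough.

\begin{lemma}\label{lem:wf} A finite-valued superadditive modulus $\uu$ is well-founded iff, for every $\epsilon>0$, all $\epsilon$-separated families of $\uu$-sequences are countable.
\end{lemma}

\begin{proof}
Given an $\epsilon$-descent with $n_0=0$ and a set $\sigma\subseteq\NN$, define $\delta^\sigma_0=r_0$, and for $n_i<n\le n_{i+1}$ define
$$\delta^\sigma_n=\begin{cases}r_{i+1}&\text{if $n=n_{i+1}$ and $i\in\sigma$,}\\ \uu^{n-n_i}(r_i)&\text{otherwise.}\end{cases}$$
Since $\delta^\sigma_{n_i}\ge r_i$, these are $\uu$-sequences. Any two of them differ at some $n$ by at least $\uu^n(\epsilon)\ge3\uu^n(\epsilon/3)$. So they form an uncountable $\epsilon/3$-separated family.

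Conversely, suppose that $\uu$ is well-founded and $\Sigma$ is an uncountable $\epsilon$-separated family. For each $\delta\in\Sigma$ there is $N$ such that
$$\uu^{n-N}(\delta_N)-\uu^n(\epsilon)<\delta_n\le\uu^{n-N}(\delta_N)\qquad\text{for all }n>N,$$
since otherwise a subsequence of $\delta$ would be an $\epsilon$-descent. Passing to an uncountable subfamily, we may assume that $N$ is fixed, and that $|\delta_n-\delta_n'|\le\uu^n(\epsilon)$ for all $n\le N$ and $\delta,\delta'\in\Sigma$. Then for distinct $\delta,\delta'\in\Sigma$ there is $n>N$ with
$$|\uu^{n-N}(\delta_N)-\uu^{n-N}(\delta'_N)|>\uu^n(\epsilon).$$
So the numbers $\delta_N$ form an uncountable set. It contains a strictly decreasing sequence $(c_j)$, and there are $m_j>N$ with
$$\uu^{m_j-N}(c_j)-\uu^{m_j-N}(c_{j+1})>\uu^{m_j}(\epsilon).$$
By telescoping, each integer occurs as $m_j$ for only finitely many $j$. Choose $j_0<j_1<\cdots$ so that $n_i=m_{j_i}$ is strictly increasing, and put $r_i=\uu^{n_i-N}(c_{j_i+1})$. Since $c_{j_i+1}\ge c_{j_{i+1}}$, this is an $\epsilon$-descent, a contradiction.
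\end{proof}

The point of the next lemma is that, up to the permitted error, finitely many $\uu$-sequences determine all distances among finitely many orbits.

\begin{lemma}\label{lem:orbits} Let $\uu$ be well-founded and as in either part of Lemma~\ref{lem:iter}. Fix $p\geq 1$ and $\epsilon>0$. Consider all systems $(X,f,z_1,\dots,z_p)$, where $f$ is a self-map of a metric space $X$ respecting $\uu$ and $z_i\in X$. They can be divided into countably many classes so that, within each class, $d(f^nz_i,f^mz_j)$ varies by at most $\max\{\uu^n(\epsilon),\uu^m(\epsilon)\}$, for all $i,j,n,m$.
\end{lemma}

\begin{proof}
Let $\eta=\epsilon/3$. A maximal $\eta/4$-separated family is countable by Lemma~\ref{lem:wf}. So the $\uu$-sequences fall into countably many classes, within each of which the $m$-th term varies by at most $4\uu^m(\eta/4)\le\uu^m(\eta)$ for every $m$.

First divide the systems according to a positive integer $C\ge\max_id(z_i,fz_i)$. Then $d(f^lz_i,f^{l+1}z_i)\le\uu^l(C)$. Let $k$ be given by Lemma~\ref{lem:iter} for $C$ and $\eta$. Divide further according to the classes of the finitely many $\uu$-sequences
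$$\big(d(f^{m+h}z_i,f^mz_j)\big)_{m\ge0},\qquad0\le h\le k,\quad 1\le i,j\le p.$$
By symmetry assume $n\ge m$. The conclusion is immediate if $n\le m+k$, so let $n>m+k$.

In case (1) of Lemma~\ref{lem:iter} we have $d(f^nz_i,f^{m+k}z_i)\le\uu^m(\eta)$. So the distance in question is within $\uu^m(\eta)$ of $d(f^{m+k}z_i,f^mz_j)$, and it varies by at most $3\uu^m(\eta)\le\uu^m(\epsilon)$.

In case (2) we have $d(f^mz_j,f^{n-k}z_j)\le\uu^n(\eta)$. So the distance is within $\uu^n(\eta)$ of $d(f^nz_i,f^{n-k}z_j)$, and it varies by at most $2\uu^n(\eta)+\uu^{n-k}(\eta)\le\uu^n(\epsilon)$.
\end{proof}

\subsection{Obstructions to separability}

\begin{theorem}\label{thm:obstr} If $\cL$ is proper and has a separable universal pre-structure $U$, then $\cL$ satisfies condition {\rm (iii)} of Theorem~\ref{thm:approx}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dich}, $\cL$ is contractive or expansive, so we may assume it has no constants. In each step we embed finitely generated pre-structures into $U$, and use that $U$ and $U^2$ have no uncountable uniformly discrete subsets.

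{\em Step 1: $\cL$ is weakly steep.} Suppose $\uu_{S_k}(r)<\kappa_{S_k}$ for distinct symbols $S_k$, $k\in\NN$, all of the same kind. Let $\sigma\subseteq\NN$. For relation symbols, take the one-point structure in which $S_k$ is $1$ for $k\in\sigma$ and $0$ otherwise. For function symbols, interpret $S_k$ on $\RR$ as the constant $r+\uu_{S_k}(r)+1$ for $k\in\sigma$ and as $0$ otherwise, and take the pre-structure generated by $0$. In both cases the images of the generators for distinct $\sigma$ are more than $r$ apart. In the second case this is because $d(a,b)\le r$ implies $|d(a,\hat S_k(a))-d(b,\hat S_k(b))|\le r+\uu_{S_k}(r)$.

{\em Step 2: all function symbols are unary.} Suppose $F$ has arity at least $2$. Write $x*y=F(x,y,\dots,y)$, $\alpha=K_{F,1}$, $\beta=\sum_{i\ge2}K_{F,i}$ and $K=\alpha+\beta$. Fix $\sigma\subseteq\NN$ and give $\RR^2$ the $\ell_1$-norm. For $n\in\sigma$ let $g_n:\RR^2\to Y_n=\RR^2$ be the identity. For $n\notin\sigma$ let $g_n:\RR^2\to Y_n=\RR$ be the sum of the coordinates. Let $X$ be the metric wedge of the $Y_n$ at their origins $e$, together with a further point $x_0$ attached to $e$ at distance $1$. Put $e*e=e$ and
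$$x_n*e=g_n(\alpha K^n,0),\quad e*x_n=g_n(0,\beta K^n),\quad x_n*x_n=x_{n+1}=g_n(\alpha K^n,\beta K^n).$$
Then $d(x_n,e)=K^n$. Inequality \eqref{eq:uc} holds on each $\{e,x_n\}^2$ because $g_n$ is $1$-Lipschitz. It holds between two different such sets because in each coordinate the distance passes through $e$. By Lemma~\ref{lem:ext} we get a pre-structure generated by $(x_0,e)$ in which
$$d(x_n*e,e*x_n)=\begin{cases}(\alpha+\beta)K^n&\text{if }n\in\sigma,\\|\alpha-\beta|K^n&\text{if }n\notin\sigma.\end{cases}$$
Suppose the images of $(x_0,e)$ for two distinct sets $\sigma$ are within $\epsilon$ in each coordinate. Since $x_n=\hat F^n(x_0)$ and $e=\hat F^n(e)$, the two images of $x_n*e$ are within $K^{n+1}\epsilon$, and so are those of $e*x_n$. Taking $n$ in exactly one of the sets gives $\epsilon\ge\min\{\alpha,\beta\}/K$. This contradicts separability.

{\em Step 3: at most one function symbol has a finite-valued modulus.} Suppose $F\neq G$ both do. Take a star with points $x_n$ of radius $\uu_F^n(1)$ and $y_n$ of radius $\uu_G(\uu_F^n(1))$. Let $F(x_n)=x_{n+1}$, let $G(x_n)=y_n$ for $n\in\sigma$, and let all other values be $e$. Then $d(GF^nx_0,GF^ne)$ is $\uu_G(\uu_F^n(1))$ or $0$, according as $n\in\sigma$ or not. Since $\uu_G(\uu_F^n(1))>2\uu_G(\uu_F^n(1/3))$, the images of $(x_0,e)$ for distinct $\sigma$ are more than $1/3$ apart. This is again impossible.

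{\em Step 4: the remaining conditions.} Let $F$ be a function symbol and $\uu=\uu_F$. A $\uu$-sequence $\delta$ gives a star with points $x_n$ of radius $\delta_n$, on which we put $F(x_n)=x_{n+1}$ and $F(e)=e$. Here $\delta_n=d(F^nx_0,F^ne)$. If the images of $(x_0,e)$ for $\delta$ and $\delta'$ are within $\epsilon$, then $|\delta_n-\delta'_n|\le2\uu^n(\epsilon)$ for all $n$. So all $\epsilon$-separated families are countable. Together with Step 3 and Lemma~\ref{lem:wf}, this gives (b).

Finally, suppose $\cL$ is expansive but $\uu(s)\le s$ for some $s>0$. By \eqref{eq:gap} there is $c>0$ with $\uu(c)\ge c+3s$. All sequences with values in $\{c,c+3s\}$ are then $\uu$-sequences, and they form an uncountable $s$-separated family. This contradiction proves (a).
\end{proof}

\subsection{Existence of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For (i)$\Rightarrow$(ii), take the structure $U$ given by Theorem~\ref{thm:BY}. It respects the moduli because its finitely generated substructures do. Given $A\subseteq B$ and $\varphi:A\to U$, embed $B$ into $U$ and compose with a suitable automorphism. This shows that $U$ is approximately Urysohn. The implication (ii)$\Rightarrow$(iii) follows from Theorems~\ref{thm:nec}(2) and~\ref{thm:obstr}.

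Assume (iii). If $\cL$ consists of a constant symbol, apply Theorem~\ref{thm:BY} to the Urysohn metric space with a distinguished point. Otherwise $\cL$ is proper, and by (a) and weak steepness it is contractive or expansive. Let $\cK$ be the class of all finitely generated $\cL$-structures. It is hereditary, and it has amalgamation and joint embedding by Lemmas~\ref{lem:glue} and~\ref{lem:JEP}. The continuity requirements follow from \eqref{eq:uc}.

For completeness of $\cK_n$, suppose $d^{\cK}(\ov a_k,\ov a_{k+1})<2^{-k}$ for all $k$. Amalgamate witnesses to these inequalities one after another, and complete the union. There the $\ov a_k$ converge, and their limit is also a $d^{\cK}$-limit.

It remains to prove separability. Fix $\epsilon>0$. For a word $w=F_1\cdots F_l$ in the function symbols, let $\uu_w=\uu_{F_1}\circ\dots\circ\uu_{F_l}$, the empty word giving the identity. Let $W=\{w:\uu_w(\epsilon)<\infty\}$. For $\ov a,\ov b\in\cK_n$ put
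$$\Gamma=\{(wa_j,wb_j,\uu_w(\epsilon)):w\in W,\ 1\le j\le n\}.$$
This set satisfies (L3). We will divide $\cK_n$ into countably many classes so that (L1) and (L2) hold whenever $\ov a$ and $\ov b$ are in the same class. By Lemma~\ref{lem:glue}, each class then has diameter at most $\epsilon$, which finishes the proof.

If $\cL$ is contractive, Lemma~\ref{lem:orbits} gives such a division directly. So assume $\uu_G(r)>r$ for all function symbols $G$ and all $r>0$. Then $\uu_w(\epsilon)\ge\epsilon$ for all $w$. We claim that
\begin{equation}\label{eq:words}
\text{for each $C<\infty$, only finitely many words $w$ satisfy }\uu_w(\epsilon)\le C.
\end{equation}
Indeed, each letter $G$ of such a word has $\uu_G(\epsilon)<\infty$, and by weak steepness there are finitely many such letters. Since $\uu_G(r)-r$ is nondecreasing, each occurrence of $G$ raises the value by at least $\uu_G(\epsilon)-\epsilon>0$. So the length of the word is bounded.

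An instance of (L2) is automatic unless $\sum_i\uu_{R,i}(\uu_{w_i}(\epsilon))<1$. This inequality forces $\uu_R(\epsilon)<1$, which leaves finitely many $R$. For each of them it bounds all the numbers $\uu_{w_i}(\epsilon)$. By \eqref{eq:words} only finitely many instances remain. Each asks that a real number attached to $\ov a$ be within a fixed positive distance of the corresponding number for $\ov b$. A countable division achieves this.

For (L1), let $W_0$ consist of the empty word and those words $Gw\in W$ for which $\uu_G$ takes the value $\infty$. There are finitely many possibilities for $G$, and each bounds $\uu_w(\epsilon)$. So $W_0$ is finite by \eqref{eq:words}. If no function symbol has a finite-valued modulus, then $W=W_0$, and we argue as for (L2). Otherwise let $F$ be the unique such symbol. Every word in $W$ has the form $F^mw$ with $w\in W_0$, and $\uu_{F^mw}(\epsilon)\ge\uu_F^m(\epsilon)$. The required division now comes from Lemma~\ref{lem:orbits}, applied to $F$ and the finitely many points $wa_j$ with $w\in W_0$.
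\end{proof}

\section{Separable Urysohn Structures}

In this section we pass from approximate to exact extensions, and complete the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sepnec} If there is a separable Urysohn $\cL$-pre-structure $U$, then $\cL$ consists of a single constant symbol, or $\cL$ is relational and steep.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:nec}, $\cL$ is semiproper. In each case below we give a finitely generated $A$ and extensions $B_\sigma$, for $\sigma\subseteq\NN$, each generated over $A$ by one point. We embed them into $U$ over a fixed copy of $A$. The images of the new generators will form an uncountable uniformly discrete set, which is impossible.

Suppose $F$ is a function symbol of positive arity. We let $F$ depend only on its first argument, and write $\uu=\uu_{F,1}$.

Assume first that $\uu(D)\ge D$ for some $D>0$. Let $A=\{a_n:n\in\NN\}$, with all nonzero distances equal to $D$ and $F(a_n)=a_{n+1}$. Add a point $x$ with $F(x)=a_0$, where $d(x,a_n)$ is $2D$ for $n\in\sigma$ and $D$ otherwise. The images of $x$ are at least $D$ apart.

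Assume next that $\uu(r)<r$ for all $r>0$. Let $A=\{e,a\}$, with $d(e,a)=2$ and $F(a)=F(e)=e$. Add a star with center $e$ and points $x_n$ of radius $\uu^n(1)\le1$, and let $F(x_n)=x_{n+1}$. Let $d(x_n,a)$ be $2+\uu^n(1)$ for $n\in\sigma$ and $2$ otherwise. This defines a metric, and $F$ respects $\uu$. If $n$ lies in exactly one of $\sigma$ and $\sigma'$, the two images of $x_n$ are at least $\uu^n(1)>\uu^n(1/2)$ apart. The map $z\mapsto F(z,e,\dots,e)$ on $U$ respects $\uu$, so the two images of $x_0$ are more than $1/2$ apart.

Thus all function symbols are constants. If there is one, it is the only symbol of $\cL$, by Lemma~\ref{lem:dich}.

Finally, suppose $\cL$ is relational and not steep. Then $\uu_{R_k,i_k}(r)<1$ for some $r>0$, some distinct $R_k$ and some $i_k$. Let $A=\{a\}$ with all relations $0$, and add $x$ at distance $2r$. Let $R_k(\ov z)=\uu_{R_k,i_k}(2r)$ if $k\in\sigma$ and $z_{i_k}=x$, and let $R_k(\ov z)=0$ otherwise. By (P1), $\uu_{R_k,i_k}(2r)>\uu_{R_k,i_k}(r)$. So the images of $x$ are more than $r$ apart.
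\end{proof}

For the converse we use Urysohn's method of successive approximation, which also appears in \cite[Section 4]{GR} and \cite{BNT}.

\begin{lemma}\label{lem:exact} If $\cL$ is relational, proper and steep, then every approximately Urysohn structure $U$ is Urysohn.
\end{lemma}

\begin{proof}
Let $C\subseteq U$ be finite and nonempty, let $B=C\cup\{x\}$ be a structure extending $C$, and let $\epsilon>0$. Take an embedding $\psi:B\to U$ that moves the points of $C$ by less than $\eta\le\epsilon$, and put $y=\psi x$. We claim that for small $\eta$,
$$\{(c,c,0):c\in C\}\cup\{(x,y,\epsilon)\}$$
is a link system between $B$ and $C\cup\{y\}$. Condition (L1) is clear. An instance of (L2) is trivial unless it uses the link $(x,y,\epsilon)$, say in place $i$. Then its right side is at least $\uu_{R,i}(\epsilon)$, and its left side is at most $\uu_R(\eta)\le 1$. By steepness $\uu_{R,i}(\epsilon)=1$ for all but finitely many $(R,i)$, and a small $\eta$ takes care of the others. By Lemma~\ref{lem:glue}, $B$ and $C\cup\{y\}$ have an amalgam over $C$ in which $d(x,y)\le\epsilon$.

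Now let $A\cup\{x\}$ be a one-point extension of a finite $A\subseteq U$. Applying the above repeatedly, we find $y_k\in U$ and an increasing chain of structures $A\cup\{y_0,\dots,y_k\}\cup\{x\}$, each extending the substructure $A\cup\{y_0,\dots,y_k\}$ of $U$, with $d(x,y_k)\le2^{-k}$. The $y_k$ converge to some $y\in U$. By continuity, $x\mapsto y$ defines an embedding of $A\cup\{x\}$ over $A$. Adding one point at a time gives (U2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm (i)} and {\rm (ii)}]
Necessity follows from Theorems~\ref{thm:nec} and~\ref{thm:sepnec}. For a single constant symbol, the Urysohn metric space with a distinguished point has the required properties. If $\cL$ is relational, proper and steep, Theorem~\ref{thm:approx} and Lemma~\ref{lem:exact} give a separable Urysohn structure. By Theorem~\ref{thm:BY} it embeds all separable pre-structures. This proves (i).

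Now let $\cL$ be relational, semiproper and steep. Replace each modulus $\uu$ by $\uu^+(r)=\inf_{s>r}\uu(s)$. This gives a proper steep signature $\cL^+$ in which the linear moduli are unchanged. Note that $\uu(r)\le\uu^+(r)\le\uu(2r)$. Let $U^+$ be the separable Urysohn $\cL^+$-structure. We use a variant of Kat\v etov's construction \cite{Katetov}, with a factor $2$ that absorbs the jumps of the moduli.

Let $V$ be a separable $\cL$-pre-structure, regarded as a subset of $U^+$. Let $Y$ be the set of pairs $y=(A,p)$ such that $A\subseteq V$ is finite and nonempty, $p\in U^+$, and $A\cup\{p\}$ is an $\cL$-structure. For $v\in V$ put $f_y(v)=\min_{a\in A}(d(p,a)+d(a,v))$. For $y=(A,p)$ and $y'=(A',p')$ put
\begin{align*}
\rho(y,y')&=2d(p,p')+\|f_y-f_{y'}\|_\infty,\\
\theta(y,y')&=\inf_{v\in V}\big(f_y(v)+f_{y'}(v)\big)=\min_{a\in A,\,a'\in A'}\big(d(p,a)+d(a,a')+d(a',p')\big),
\end{align*}
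and let $\partial=\min\{\rho,\theta\}$.

We have $|f_y(v)-f_y(v')|\le d(v,v')\le f_y(v)+f_y(v')$. Hence $\|f_y-f_{y'}\|_\infty\le\theta(y,y')$, and so $\|f_y-f_{y'}\|_\infty\le\partial(y,y')$. It follows that $\theta(y,y'')\le\partial(y,y')+\theta(y',y'')$. Since $\rho$ is a pseudometric, so is $\partial$.

The space $(Y,\rho)$ is separable. Indeed, $U^+$ is separable, and each $f_y$ is a uniform limit of functions $\min_{j\le k}(q_j+d(v_j,\cdot))$ with the $q_j$ rational and the $v_j$ in a fixed countable dense subset of $V$. Hence $(Y,\partial)$ is separable too.

Pull the relations of $U^+$ back to $Y$ along $(A,p)\mapsto p$. As $d(p,p')\le\partial(y,y')$, they descend to the metric quotient $V'$ of $Y$, and the linear symbols respect their moduli. Let $R$ be unary. The second formula for $\theta$ and (P1) give $|R(p)-R(p')|\le\uu_R(\theta(y,y'))$. Also
$$|R(p)-R(p')|\le\uu_R^+(d(p,p'))\le\uu_R(2d(p,p'))\le\uu_R(\rho(y,y')).$$
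Thus $V'$ is a separable $\cL$-pre-structure. Since $\partial(y,(\{v\},v))=f_y(v)$, the map $v\mapsto(\{v\},v)$ embeds $V$ into $V'$. Each one-point $\cL$-extension of a finite nonempty $A\subseteq V$ is realized by some $p\in U^+$, and therefore by $(A,p)$ in $V'$.

Start from a point and iterate $V\mapsto V'$ countably many times. The union is separable and satisfies (U2). By Lemma~\ref{lem:JEP} it also satisfies (U1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lip}]
Let $\cL=\{F\}$, where $F$ is unary and $\uu_F(r)=Kr$. If $K=1$, then $\cL$ is neither contractive nor expansive, and Lemma~\ref{lem:dich} excludes a universal element. If $K\ne1$, then by Lemma~\ref{lem:bilip} and Theorems~\ref{thm:approx} and~\ref{thm:BY} there is a separable approximately ultrahomogeneous structure $U$ that embeds all separable pre-structures. A universal ultrahomogeneous element would be a separable Urysohn pre-structure, which Theorem~\ref{thm:sepnec} excludes.

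It remains to identify the metric space $U$. Let $B$ be a finite metric space extending a finite set $A\subseteq U$. Amalgamate $B$ metrically over $A$ with the substructure generated by $A$, and extend $F$ by Lemma~\ref{lem:ext}. Since $U$ is approximately Urysohn, $B$ has isometric embeddings into $U$ that move $A$ arbitrarily little. So $U$ is approximately Urysohn for the empty signature. By Lemma~\ref{lem:exact} it is the Urysohn space.
\end{proof}

\end{document}
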